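\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FH}{\overline{FH}}
\newcommand{\Hr}{\overline{H}{}^1}
\newcommand{\eps}{\varepsilon}

\title{Reduced 1-cohomology of group pairs without compact generation or normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fern\'os and Valette gave a criterion for the restriction to a compactly generated normal subgroup to vanish on all reduced first cohomology. We characterize this vanishing for arbitrary closed subgroups, by a Kazhdan-type inequality. We also determine how far their own criterion extends. It holds for all normal subgroups with a given quotient $Q$ if and only if every irreducible unitary representation of $Q/Q^0$ is finite-dimensional. It holds for all closed subgroups of connected groups, and it can fail in finitely presented groups.
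\end{abstract}

\section{Introduction}

By the work of Delorme and Guichardet, property (T) for a $\sigma$-compact group $G$ amounts to the vanishing of $H^1(G,\pi)$ for all unitary representations $\pi$; see \cite{BHV}. When $G$ is compactly generated, Shalom \cite{Sha} proved that the vanishing of the reduced cohomology $\Hr(G,\pi)$ is enough.

Fern\'os and Valette \cite{FV} studied the corresponding condition for a closed subgroup $A$ of $G$. In their terminology, $(G,A)$ has \emph{relative $\FH$} if the restriction map $\Hr(G,\pi)\to\Hr(A,\pi|_A)$ is zero for every unitary representation $\pi$. They showed that this is much weaker than relative property (T). It implies two simpler properties:
\begin{itemize}
\item \emph{weak relative $(H_T)$}: the restriction map is zero whenever $\pi$ has no non-zero $A$-invariant vector;
\item \emph{relative $F\E$}: the subgroup $A$ fixes a point in every isometric action of $G$ on a finite-dimensional Euclidean space.
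\end{itemize}
The main theorem of \cite[\S5.2]{FV} is that these two properties together imply relative $\FH$, provided that $A$ is \emph{normal} and \emph{compactly generated}.

Our first result characterizes relative $\FH$ with no hypothesis on $A$. For a unitary representation $\pi$, a vector $\xi$ and a subset $K\subset G$, write $\delta_K(\xi)=\sup_{g\in K}\|\pi(g)\xi-\xi\|$.

\begin{Thm}\label{intro1}
Let $G$ be generated by a compact set $S$, and let $A$ be any closed subgroup. Then $(G,A)$ has relative $\FH$ if and only if, for every compact $K\subset A$ and every $\eps>0$, there is a compactly supported probability measure $\nu$ on $A$ such that
$$\delta_K(\pi(\nu)\xi)\le\eps\,\delta_S(\xi)$$
for every unitary representation $\pi$ of $G$ and every vector $\xi$.
\end{Thm}

The case $A=G$ gives Shalom's theorem. Theorem \ref{kazhdan} below also removes the compact generation of $G$.

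We then ask whether the criterion of Fern\'os and Valette itself survives without its hypotheses. Call a pair \emph{exceptional} if it has weak relative $(H_T)$ and relative $F\E$, but not relative $\FH$. Exceptional pairs do exist, and we find exactly which quotients allow them. Let $Q^0$ denote the identity component of $Q$.

\begin{Thm}\label{intro2}
For a locally compact group $Q$, the following are equivalent:
\begin{enumerate}
\item Whenever $A$ is a closed normal subgroup of a group $G$ with $G/A\cong Q$, the pair $(G,A)$ has relative $\FH$ if and only if it has weak relative $(H_T)$ and relative $F\E$.
\item Every irreducible unitary representation of $Q/Q^0$ is finite-dimensional.
\end{enumerate}
\end{Thm}

Condition (2) holds if $Q$ is connected, compact or abelian. For discrete $Q$ it means that $Q$ is virtually abelian \cite{Moo,Tho}. Our main theorem (Theorem \ref{main}) also treats arbitrary quotients. There, compact generation is replaced by a polynomial identity for the action of $G$ on the abelianization of $A$. This contains the theorem of \cite{FV}, and it covers all normal subgroups of metabelian groups.

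For subgroups that are not normal, the criterion remains true if $G$ is connected, and can fail if $G$ has two components. No hypothesis on a countable group $A$ alone can replace normality, apart from the vanishing of all its reduced first cohomology (Theorem \ref{nonnormal}).

One case is left open. If $Q$ is finitely generated and not virtually abelian, one would like the exceptional pair in Theorem \ref{intro2} to have $G$ finitely generated. We obtain this for linear groups, solvable groups, torsion groups and many others (Theorem \ref{fg}), but not for every $Q$.

\subsection{Earlier work}

The closest result that we know is that of \cite{FV}. From its proof we take the reduction to equivariant homomorphisms from $A$ to a Hilbert space. The other theme of \cite{FV}, uniformly bounded representations, has been taken up by Dumas and Vergara \cite{DV} for relative property (T), and we do not pursue it.

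The proof of Theorem \ref{intro1} combines two known tools. One is the description of reduced cohomology by random walks, which goes back to Guichardet \cite{Gui}; our Lemma \ref{energy} is a variant of Lemmas 2.1 and 2.2 of Erschler and Ozawa \cite{EO}. The other is a compactness argument for conditionally negative definite functions, in the spirit of \cite{Sha}. For $A=G$, the inequality is the contraction property of averaging operators used by Fisher and Margulis \cite{FM}. For a single finitely generated group, Ozawa \cite{Oz1,Oz2} expressed properties (T) and $(H_T)$ by inequalities in the group algebra, and L\'opez Neumann and Nowak \cite{LN} treated higher degrees.

Theorem \ref{fg} has an algebraic relative: must a countable group whose simple complex modules are all finite-dimensional be virtually abelian? This is known for solvable, linear and torsion groups; see the discussion in \cite{CSW}. Those results do not apply here, because our modules must be defined over $\Z$ and must map to a unitary representation.

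\medskip

Section 2 contains the preliminaries on affine actions, and Section 3 the proof of Theorem \ref{intro1}. Section 4 deals with normal subgroups and proves the main theorem. Finitely generated examples are built in Section 5, and non-normal subgroups are the subject of Section 6.

Throughout, topological groups are second countable and locally compact, actions are continuous, and Hilbert spaces are separable.

\section{Affine actions and averaging}

\subsection{Generalities}

A cocycle $b\in Z^1(G,\pi)$ defines the affine isometric action $\alpha(g)u=\pi(g)u+b(g)$. Actions on real Hilbert spaces are complexified without comment. We set $\delta_K(u)=\sup_{g\in K}\|\alpha(g)u-u\|$. The class of $b|_A$ vanishes in reduced cohomology exactly when $\inf_u\delta_K(u)=0$ for every compact $K\subset A$. We then say that $A$ \emph{almost fixes a point}. In finite dimension $B^1$ is closed, so this means that $A$ fixes a point.

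Suppose that $A$ is normal and that $\pi$ is trivial on $A$. Then $b|_A$ is a continuous homomorphism, and it is equivariant:
\begin{equation}\label{equiv}
b(gag^{-1})=\pi(g)b(a)\qquad(g\in G,\ a\in A).
\end{equation}
In this case $A$ acts by translations, so it almost fixes a point only if $b|_A=0$.

For a compactly supported probability measure $\nu$, put $\alpha(\nu)u=\int\alpha(g)u\,d\nu(g)$. If $\psi(g)=\|\alpha(g)u-u\|^2$, then expanding the inner products gives
\begin{equation}\label{psi}
\|\alpha(a)\alpha(\nu)u-\alpha(\nu)u\|^2=\iint\big(\psi(y^{-1}az)-\psi(y^{-1}z)\big)\,d\nu(y)\,d\nu(z).
\end{equation}

Fix a non-negative $\phi\in C_c(G)$ of integral $1$ for a left Haar measure, and put $u'=\int\phi(h)\alpha(h)u\,dh$. Then
\begin{equation}\label{smooth}
\alpha(g)u'-u'=\int\big(\phi(g^{-1}h)-\phi(h)\big)\big(\alpha(h)u-u\big)\,dh .
\end{equation}

The next lemma is the familiar argument for centres and direct products \cite{Gui,Sha}.

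\begin{Lem}\label{commute}
If $A$ commutes with one of its conjugates in $G$, in particular if $A$ is abelian, then $(G,A)$ has weak relative $(H_T)$.
\end{Lem}

\begin{proof}
Let $A'$ be that conjugate. Suppose that $\pi$ has no non-zero $A$-invariant vector, and hence no non-zero $A'$-invariant vector. For $a\in A$ and a finitely supported probability measure $\nu$ on $A'$, the point $u=\alpha(\nu)0$ satisfies $\alpha(a)u-u=\pi(\nu)b(a)$.

Given a compact $K\subset A$, let $\xi_1,\dots,\xi_k$ be an $\eps$-net in $b(K)$. The closed convex hull of the $A'$-orbit of $(\xi_1,\dots,\xi_k)$ has a unique vector of least norm. This vector is invariant, hence zero. So we can choose $\nu$ with $\|\pi(\nu)\xi_i\|\le\eps$ for all $i$, and then $\delta_K(u)\le2\eps$.
\end{proof}

\subsection{Energy}

Call a probability measure $\mu$ on $A$ \emph{admissible} if it is symmetric and compactly supported, with $\mu(\{1\})\ge1/2$. Given $\mu$ and an action $\alpha$, write
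$$T=\alpha(\mu),\qquad E(u)=\Big(\int\|\alpha(x)u-u\|^2\,d\mu(x)\Big)^{1/2}.$$
With $\psi$ as in \eqref{psi}, we have
\begin{equation}\label{en}
E(T^nu)^2=\int\psi\,d\mu^{*(2n+1)}-\int\psi\,d\mu^{*2n}.
\end{equation}

\begin{Lem}\label{energy}
\begin{enumerate}
\item[a)] For every compact $K\subset A$, there are an admissible $\mu$ and a constant $C$ such that $\delta_K(u)\le CE(u)$ for all actions and all points $u$.
\item[b)] For every admissible $\mu$, all points $u,v$ and all $n\ge1$,
$$E(Tu)\le E(u),\qquad E(T^nu)\le E(T^nv)+\|u-v\|/\sqrt n .$$
\item[c)] Fix $u$. Then $A$ almost fixes a point if and only if $E(T^nu)\to0$ for every admissible $\mu$.
\end{enumerate}
\end{Lem}

\begin{proof}
a) Let $m$ be a left Haar measure on $A$, let $U$ be a compact identity neighbourhood in $A$, and put $K'=U\cup KU$. The function $d(a)=\|\alpha(a)u-u\|$ satisfies $d(a)\le d(ax)+d(x)$. Integrating over $x\in U$ gives $m(U)\delta_K(u)\le2\int_{K'}d\,dm$. So any admissible $\mu$ that dominates a positive multiple of $m|_{K'}$ will do.

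b) The operator $P=\pi(\mu)$ satisfies $0\le P\le1$. By the symmetry of $\mu$,
$$E(u+h)^2=E(u)^2-4\,\mathrm{Re}\langle Tu-u,h\rangle+2\langle(1-P)h,h\rangle .$$
Taking $h=Tu-u$ gives the first inequality. Minkowski's inequality gives
$$E(y+h)\le E(y)+\big(2\langle(1-P)h,h\rangle\big)^{1/2}.$$
Take $y=T^nv$ and $h=P^n(u-v)$. The second inequality follows, since $2(1-t)t^{2n}\le1/n$ on $[0,1]$.

c) By b), the sequence $E(T^nu)$ decreases to $\inf_vE(v)$. Now use a) and the bound $E(v)\le\delta_{\mathrm{supp}\,\mu}(v)$.
\end{proof}

The following reduction appears in \cite[\S5.1]{FV}, where it is deduced from a result of Guichardet. We include a proof.

\begin{Lem}\label{irred}
If $(G,A)$ does not have relative $\FH$, then the restriction map is non-zero for some irreducible unitary representation.
\end{Lem}

\begin{proof}
Let $b\in Z^1(G,\pi)$ have non-zero restriction in reduced cohomology, and decompose $\pi=\int^\oplus\pi_x\,dx$ into irreducibles. By \eqref{smooth}, $b$ is cohomologous to
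$$c(g)=\int\big(\phi(g^{-1}h)-\phi(h)\big)b(h)\,dh.$$
Choose a jointly measurable representative $(h,x)\mapsto b(h)_x$. For almost every $x$ it is locally square-integrable in $h$, so the same formula defines a continuous map $c_x$. We have $c(g)=\int^\oplus c_x(g)\,dx$ for each $g$. Hence almost every $c_x$ satisfies the cocycle identity on a countable dense subgroup, and therefore on $G$.

For the action defined by $c$, Lemma \ref{energy} gives an admissible $\mu$ with $\lim E(T^n0)>0$. By \eqref{en}, $E(T^n0)^2$ is the integral over $x$ of the same quantity for $c_x$, and the integrands decrease with $n$. So their limit is positive for a non-null set of $x$. For these $x$, the subgroup $A$ does not almost fix a point.
\end{proof}

\section{A relative form of Shalom's theorem}

The following statement contains Theorem \ref{intro1}. In it, the vector $\xi$ is not assumed to have norm $1$.

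\begin{Thm}\label{kazhdan}
For any closed subgroup $A$ of $G$, the following are equivalent:
\begin{enumerate}
\item The pair $(G,A)$ has relative $\FH$.
\item For every locally bounded $w:G\to[0,\infty)$, every compact $K\subset A$ and every $\eps>0$, there is a compactly supported probability measure $\nu$ on $A$ with the following property. If $\pi$ is a unitary representation of $G$ and $\|\pi(g)\xi-\xi\|\le w(g)$ for all $g\in G$, then $\delta_K(\pi(\nu)\xi)\le\eps$.
\end{enumerate}
If $G$ is generated by a compact set $S$, they are also equivalent to:
\begin{enumerate}
\item[3.] For every compact $K\subset A$ and every $\eps>0$, there is a compactly supported probability measure $\nu$ on $A$ such that $\delta_K(\pi(\nu)\xi)\le\eps\,\delta_S(\xi)$ for all $\pi$ and $\xi$.
\end{enumerate}
\end{Thm}

\begin{proof}
$(1)\Rightarrow(2)$: Take $\mu$ and $C$ from Lemma \ref{energy}a). Let $L$ be the support of $\phi$, and put
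$$w'(g)=\|\phi(g^{-1}\,\cdot\,)-\phi\|_1\ \sup_{L\cup gL}w .$$
Then $w'(g)\to0$ as $g\to1$. Let $\Psi$ be the set of conditionally negative definite functions $\psi$ on $G$ with $\psi(1)=0$ and $\psi\le(w')^2$. These are the functions $\|b\|^2$, where $b$ is a cocycle with $\|b\|\le w'$ \cite[\S2.10]{BHV}. They satisfy $|\psi(gh)^{1/2}-\psi(g)^{1/2}|\le w'(h)$. By Ascoli's theorem, $\Psi$ is compact for uniform convergence on compact sets.

Let $e_n(\psi)$ be the right-hand side of \eqref{en}. The functions $e_n$ are continuous on $\Psi$. By (1) and Lemma \ref{energy}, they decrease pointwise to $0$. By Dini's theorem, $\eta_n=\sup_\Psi e_n$ tends to $0$.

Now let $\pi$ and $\xi$ be as in (2), and put $\xi'=\int\phi(h)\pi(h)\xi\,dh$. We have $\|\xi-\xi'\|\le\sup_Lw$. By \eqref{smooth}, the function $g\mapsto\|\pi(g)\xi'-\xi'\|^2$ lies in $\Psi$. Lemma \ref{energy}, applied to the linear action $\pi$, gives
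$$\delta_K(\pi(\mu^{*n})\xi)\le C\Big(\sqrt{\eta_n}+\frac{\sup_Lw}{\sqrt n}\Big).$$
The right-hand side does not depend on $\pi$ or $\xi$. So we can take $\nu=\mu^{*n}$ with $n$ large.

$(2)\Rightarrow(1)$: Let $b$ be a cocycle and $\psi=\|b\|^2$. By Schoenberg's theorem \cite[Appendix C]{BHV}, $e^{-t\psi}$ is positive definite for $t>0$. So there are a unitary representation $\pi_t$ and a vector $\xi_t$ with
$$\|\pi_t(g)\xi_t-\xi_t\|^2=\frac{1-e^{-t\psi(g)}}{t}\le\psi(g).$$
Take $\nu$ from (2) with $w=\|b\|$, so that $\delta_K(\pi_t(\nu)\xi_t)\le\eps$ for all $t$. As $t\to0$, the displayed functions converge to $\psi$ uniformly on compact sets. Formula \eqref{psi} then gives $\delta_K(\alpha(\nu)0)\le\eps$.

$(2)\Rightarrow(3)$: If $\delta_S(\xi)=0$ there is nothing to prove. Otherwise, rescale $\xi$ so that $\delta_S(\xi)=1$. Then take for $w$ the word length $|\cdot|_S$, which is locally bounded by Baire's theorem.

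$(3)\Rightarrow(1)$: Argue as for $(2)\Rightarrow(1)$, using $\delta_S(\xi_t)\le\sup_S\|b\|$.
\end{proof}

\begin{Rem}
Take $A=G$, $K=S$ and $\eps=1/2$ in (3), and let $r$ bound the word length on the support of $\nu$. The vectors $\xi_k=\pi(\nu)^k\xi$ satisfy
$$\|\xi_{k+1}-\xi_k\|\le r\,\delta_S(\xi_k)\le r\,2^{-k}\delta_S(\xi).$$
They converge to an invariant vector within $2r\,\delta_S(\xi)$ of $\xi$. So $G$ has property (T), and we recover Shalom's theorem.
\end{Rem}

\begin{Rem}
For finitely generated $G$, put $\Delta_K=\sum_{a\in K}(1-a)^*(1-a)$. Condition (3) then says that, for every finite $K\subset A$ and every $\eps>0$, some finitely supported probability measure $\nu$ on $A$ satisfies $\nu^*\Delta_K\nu\le\eps\Delta_S$ in the full group $C^*$-algebra of $G$.
\end{Rem}

\section{Normal subgroups}

In this section $A$ is a closed normal subgroup of $G$, and $Q=G/A$.

\subsection{Equivariant homomorphisms}

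The abelian group $B=A/\overline{[A,A]}$ has an open subgroup of the form $\R^m\times(\text{compact})$. Let $A_1$ be the preimage in $A$ of the subgroup generated by $B^0$ and all compact subgroups of $B$. It is open in $A$ and normal in $G$.

\begin{Def}
We set $W(A)=(A/A_1)\otimes\Q$, with the action of $G$ by conjugation.
\end{Def}

The subgroup $A$ acts trivially on $W(A)$. Stabilizers are open, because $A/A_1$ is discrete. So the action factors through $Q/Q^0$. If $A$ is compactly generated, then $W(A)$ is finite-dimensional.

\begin{Lem}\label{dense}
Let $(\sigma,\HH)$ be an infinite-dimensional irreducible unitary representation of $G$, and let $\beta:A\to\HH$ be a non-zero continuous equivariant homomorphism. Then every element of $\Q[G]$ that annihilates $W(A)$ annihilates $\HH$. In particular, $\sigma$ factors through $Q/Q^0$.
\end{Lem}

\begin{proof}
The map $\beta$ factors through $B$ and kills its compact subgroups. So $\beta(A_1)$ spans a finite-dimensional subspace. This subspace is invariant, hence zero. Thus $\beta$ induces a non-zero equivariant map $W(A)\to\HH$. By irreducibility, its image spans a dense subspace.
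\end{proof}

We need two standard facts about polynomial identities. The first is that the polynomial
$$s_d=\sum_{\tau\in\mathrm{Sym}(d)}\mathrm{sgn}(\tau)\,x_{\tau(1)}\cdots x_{\tau(d)}$$
vanishes on $k\times k$ matrices over a commutative ring when $d>k^2$, since it is multilinear and alternating. The second is the following.

\begin{Lem}\label{noPI}
Let $\mathcal R$ be a $\Q$-algebra of operators on an infinite-dimensional Hilbert space $\HH$, whose complex span is weakly dense in $B(\HH)$. Then $\mathcal R$ satisfies no polynomial identity.
\end{Lem}

\begin{proof}
Otherwise $\mathcal R$ satisfies a multilinear identity, in which we may assume that $x_1\cdots x_d$ has coefficient $1$. Multiplication is separately weakly continuous, so the identity holds in $B(\HH)$. Substituting the matrix units $x_i=e_{i,i+1}$ gives $e_{1,d+1}=0$, which is absurd.
\end{proof}

Exceptional pairs will come from the following modules.

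\begin{Def}
An \emph{exceptional module} for $Q$ is a countable $\Z[Q]$-module $M$ with open stabilizers, which has a non-zero equivariant homomorphism to some unitary representation of $Q$, but none to a finite-dimensional one.
\end{Def}

\begin{Lem}\label{module}
If $M$ is an exceptional module, given the discrete topology, then $(M\rtimes Q,M)$ is an exceptional pair.
\end{Lem}

\begin{proof}
Weak relative $(H_T)$ follows from Lemma \ref{commute}. A finite-dimensional unitary representation $V$ of $M\rtimes Q$ splits as $V^M\oplus(V^M)^\perp$, and any cocycle splits accordingly. The second component is a coboundary on $M$, by weak relative $(H_T)$. The first component vanishes on $M$, by \eqref{equiv} and the assumption on $M$. This proves relative $F\E$.

Finally, let $\iota$ be a non-zero equivariant homomorphism from $M$ to a unitary representation of $Q$. Then $b(m,q)=\iota(m)$ is a cocycle for which $M$ acts by translations, not all of them trivial. So relative $\FH$ fails.
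\end{proof}

\begin{Prop}\label{ML}
Let $Q$ be totally disconnected. Every infinite-dimensional irreducible unitary representation $(\pi,\HH)$ of $Q$ contains an exceptional module.
\end{Prop}

\begin{proof}
Normalize the left Haar measure so that compact open subgroups have rational measure. The compactly supported, locally constant functions $Q\to\Q$ then form a $\Q$-algebra $\mathcal C$ under convolution. Its complex span is dense in $L^1(Q)$, so Lemma \ref{noPI} applies to $\pi(\mathcal C)$.

Let $J_n$ be the set of $f\in\mathcal C$ that vanish in every unitary representation of $Q$ of dimension at most $n$. It contains all values of $s_{n^2+1}$, so $\pi(J_n)\ne0$. It is also stable under left translations. By irreducibility, the finite sums $\sum_i\pi(f_i)\zeta_i$, with $f_i\in J_n$ and $\zeta_i\in\HH$, are dense in $\HH$.

We now run a Mittag-Leffler argument. Start with $k_0=1$ and a unit vector $\eta_0\in\HH$. Suppose that $\eta_{n-1}\in\HH^{k_{n-1}}$ has been chosen, and approximate each of its coordinates by a sum as above. This gives an integer $k_n$, a vector $\eta_n\in\HH^{k_n}$ and a $k_{n-1}\times k_n$ matrix $X_n$ with entries in $J_n$, such that
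$$\|\pi(X_n)\eta_n-\eta_{n-1}\|\le4^{-n}\prod_{j<n}\max(1,\|\pi(X_j)\|)^{-1}.$$
For fixed $m$, the $n$-th term of the sequence $\pi(X_{m+1})\cdots\pi(X_n)\eta_n$ differs from the previous one by at most $4^{-n}$. So the sequence converges to some $\xi_m\in\HH^{k_m}$, and
\begin{equation}\label{chain}
\xi_{m-1}=\pi(X_m)\xi_m\quad(m\ge1),\qquad\|\xi_0-\eta_0\|\le1/3 .
\end{equation}
In particular $\xi_0\neq0$.

Let $M\subset\HH$ be the $\Q[Q]$-module generated by the coordinates of all the $\xi_m$. Each $f\in\mathcal C$ is left invariant under a compact open subgroup. So \eqref{chain} shows that these coordinates have open stabilizers. Hence $M$ is countable, with open stabilizers.

Let $\theta$ be an equivariant homomorphism from $M$ to a unitary representation $\sigma$ of finite dimension $n$. It is $\Q$-linear. If $\xi\in M$ is fixed by a compact open subgroup $U$, then for $f\in\mathcal C$,
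$$\pi(f)\xi=\sum_{gU\in Q/U}\Big(\int_{gU}f\Big)\pi(g)\xi .$$
This is a finite sum with rational coefficients, and the same formula holds for $\sigma$ and $\theta(\xi)$. Therefore $\theta$ commutes with $\mathcal C$, and \eqref{chain} gives $\theta(\xi_{m-1})=\sigma(X_m)\theta(\xi_m)$. For $m\ge n$ we have $\sigma(X_m)=0$. By descending induction $\theta(\xi_m)=0$ for all $m$, so $\theta=0$.
\end{proof}

\subsection{The Main Theorem}

\begin{Thm}\label{main}
\begin{enumerate}
\item[I.] Let $A$ be a closed normal subgroup of $G$, with quotient $Q$. Assume one of the following:
\begin{enumerate}
\item[a)] the image of $\Q[G]$ in $\mathrm{End}(W(A))$ satisfies a polynomial identity;
\item[b)] every irreducible unitary representation of $Q/Q^0$ is finite-dimensional.
\end{enumerate}
Then $(G,A)$ has relative $\FH$ if and only if it has weak relative $(H_T)$ and relative $F\E$.
\item[II.] If a locally compact group $Q$ does not satisfy b), there is an exceptional pair $(A\rtimes Q,A)$ with $A$ countable, discrete and abelian.
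\end{enumerate}
\end{Thm}

\begin{proof}
I. Only the ``if'' part needs proof. Suppose that $(G,A)$ is exceptional. By Lemma \ref{irred}, there are an irreducible representation $\sigma$ and a cocycle $b\in Z^1(G,\sigma)$ for which $A$ does not almost fix a point. By relative $F\E$, the representation $\sigma$ is infinite-dimensional. By weak relative $(H_T)$, it has non-zero $A$-invariant vectors. These form a $G$-invariant subspace, so $\sigma$ is trivial on $A$.

Thus $b|_A$ is a non-zero equivariant homomorphism, and Lemma \ref{dense} applies. First, $\sigma$ factors through $Q/Q^0$, which contradicts b). Second, $\sigma(\Q[G])$ is a quotient of the algebra in a). By Lemma \ref{noPI}, this contradicts a).

II. Proposition \ref{ML} gives an exceptional module for $Q/Q^0$. It is also exceptional for $Q$, because $Q^0$ acts trivially on the span of any equivariant image of it. Apply Lemma \ref{module}.
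\end{proof}

This proves Theorem \ref{intro2}. Hypothesis a) holds whenever $W(A)$ is finite-dimensional, so part I contains the main theorem of \cite{FV}. It also holds in many cases where $W(A)$ is infinite-dimensional.

\begin{Cor}\label{metab}
Suppose that $G$ has a nilpotent normal subgroup $N$ with $G/N$ virtually abelian. Then no pair $(G,A)$ with $A$ closed and normal is exceptional. This applies to metabelian groups and to virtually solvable linear groups.
\end{Cor}

\begin{proof}
Let $c$ be the nilpotency class of $N$, and let $I$ be the kernel of $\Q[G]\to\Q[G/N]$. Since $[N,A]\subset N$, the ideal $I^{c+1}$ annihilates $W(A)$. The algebra $\Q[G/N]$ embeds in a matrix algebra over a commutative ring, so it satisfies some $s_d$. Hence a) holds, with the identity $(s_d)^{c+1}$. For linear groups, $N$ is provided by the Lie--Kolchin--Mal'cev theorem.
\end{proof}

\begin{Rem}
The criterion becomes true for all closed normal subgroups if relative $F\E$ is replaced by the following condition: $\|b(a^n)\|=o(n)$ for every $a\in A$ and every cocycle $b$ of $G$ in a unitary representation. This condition is necessary, since $\|b(a^n)\|\le n\|\alpha(a)u-u\|+2\|u\|$ for all $u$. Together with weak relative $(H_T)$ it is sufficient, since it forces the component of $b$ in $\HH^A$ to vanish on $A$.
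\end{Rem}

\section{Finitely generated groups}

Groups in this section are discrete. We first show that neither hypothesis of \cite{FV} can be dropped, even when $G$ is finitely presented.

\begin{Ex}
Let $\mathsf T$ be Thompson's group, acting on the set $X$ of dyadic points of the circle. It is infinite, simple and finitely presented. Its point stabilizers are finitely generated, and it has two orbits on $X^2$ \cite{CFP}. By Cornulier's criterion \cite{Cor}, the group $G=\Z^{(X)}\rtimes\mathsf T$ is therefore finitely presented.

Let $A_0$ be the normal subgroup consisting of the elements of $\Z^{(X)}$ with sum zero, and let $A$ be any non-trivial subgroup of $A_0$. Then $(G,A)$ is exceptional. Indeed, weak relative $(H_T)$ follows from Lemma \ref{commute}. Finitely generated linear groups are residually finite, so every Euclidean action of $G$ is trivial on $\mathsf T$. It is then trivial on the normal closure of $\mathsf T$, which contains $A_0$. On the other hand, $A$ acts by non-trivial translations in the natural affine action of $G$ on $\ell^2(X)$.

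We may take $A=A_0$, which is normal, or $A\cong\Z$, which is finitely generated and subnormal.
\end{Ex}

We now prescribe the quotient. The \emph{virtual first Betti number} $vb_1(Q)$ is the supremum of $\dim\mathrm{Hom}(H,\R)$ over the subgroups $H$ of finite index in $Q$.

\begin{Thm}\label{fg}
Let $Q$ be finitely generated and not virtually abelian. Assume that some subgroup of $Q$ has an abelianization that is not finitely generated, or that $vb_1(Q)<\infty$. Then there is an exceptional pair $(A\rtimes Q,A)$ with $A$ abelian and $A\rtimes Q$ finitely generated.
\end{Thm}

The first assumption holds if $Q$ contains a non-abelian free group. It also holds if $Q$ is virtually solvable but not virtually polycyclic. The second holds for virtually polycyclic groups, torsion groups and groups with property (T). By the Tits alternative \cite{Tits}, all linear groups are covered.

\begin{proof}
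By Lemma \ref{module}, it suffices to find an exceptional module of the form $\Z[Q]/L$. So we look for a left ideal $L$ that kills a non-zero vector in some unitary representation, but in no finite-dimensional one.

\medskip\noindent
\emph{Case 1: some subgroup $K$ has an abelianization that is not finitely generated.}

Write $K^{ab}$ as a strictly increasing union of finitely generated subgroups. A homomorphism from one of them to $\Q/\Z$ extends to the next in at least two ways. So $K$ has uncountably many characters with values in the roots of unity. Only countably many of them are trivial on $K\cap Q'$ for some finite index subgroup $Q'$ of $Q$. Let $\chi$ be one of the others.

Let $I$ be the kernel of $\chi:\Z[K]\to\C$, and put $L=\Z[Q]I$. Then $L$ kills a non-zero vector in $\mathrm{Ind}_K^Q\chi$. Suppose that it also does so in a unitary representation $\sigma$ of finite dimension $d$. The subspace killed by $I$ is $K$-invariant, and $[K,K]$ acts trivially on it. So it contains an eigenvector $v$ for $K$, whose character $\chi'$ vanishes on $I$. Thus $\chi'=\tau\circ\chi$ for a ring homomorphism $\tau:\Z[\chi(K)]\to\C$. Every non-zero ideal of $\Z[\chi(K)]$ contains a non-zero integer, so $\tau$ is injective. Hence $\chi'$ takes values in the roots of unity, and $\ker\chi'=\ker\chi$.

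Choose a basis whose first vector is $v$. The matrix entries of $\sigma(Q)$ generate a finitely generated subring $R$ of $\C$, which contains $\chi'(K)$. Such a ring is residually finite and contains only finitely many roots of unity. So these roots remain distinct in some finite quotient $\bar R$. The kernel $Q'$ of $Q\to GL_d(\bar R)$ has finite index, and $\chi'$ is trivial on $K\cap Q'$. This contradicts the choice of $\chi$.

\medskip\noindent
\emph{Case 2: $vb_1(Q)<\infty$, and Case 1 does not hold.}

Now $Q$ has no non-abelian free subgroup. By the Tits alternative, the image of any finite-dimensional unitary representation of $Q$ is virtually solvable. It is then virtually abelian, since its closure is a compact Lie group.

Let $H$ be a finite index subgroup that realizes $vb_1(Q)$, and let $N$ be the intersection of the kernels of all homomorphisms $H\to\R$. The group $N$ is infinite. Otherwise $H$ would be finitely generated and finite-by-abelian, hence virtually abelian. Let $N_k$ be the intersection of $N$ with all subgroups of index at most $k$ in $Q$. It has finite index in $N$.

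We claim that every finite-dimensional unitary representation $\sigma$ of $Q$ is trivial on some $N_k$. Indeed, $\sigma(H')$ is free abelian for some finite index subgroup $H'$ of $H$. By the choice of $H$, every homomorphism $H'\to\R$ extends to $H$. So $\sigma$ is trivial on $N\cap H'$, which proves the claim.

Suppose first that $N$ contains an element $g$ of infinite order. Let $L$ be generated by $5g^2-6g+5$. The roots $(3\pm4i)/5$ of this polynomial have modulus $1$, so $L$ kills a non-zero vector in a representation induced from a character of $\langle g\rangle$. They are not roots of unity, whereas $g$ has finite order in every finite-dimensional unitary representation. So $L$ is as required.

Suppose now that $N$ is a torsion group. We choose finite subgroups $F_k\subset N_k$ for $k\geq1$ as follows. If $\bigcap_kN_k$ contains some $g\ne1$, take $F_k=\langle g\rangle$ for all $k$. If not, then $N$ is residually finite, and we take $|F_k|\ge2^{k+1}$. This is clearly possible if $N_k$ has infinite exponent. If the exponent is finite, then $N_k$ is locally finite by Zelmanov's solution of the restricted Burnside problem \cite{Zel}. Since $N_k$ is infinite, the choice is again possible.

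Let $L$ be generated by the elements $p_k=\sum_{f\in F_k}f$. In the group von Neumann algebra, $p_k/|F_k|$ is a projection of trace $1/|F_k|$. With either choice, the supremum of these projections has trace at most $1/2$. So $L$ kills a non-zero vector of $\ell^2(Q)$. In a finite-dimensional unitary representation, the claim shows that some $p_k$ acts as the non-zero scalar $|F_k|$. Again $L$ is as required.
\end{proof}

\begin{Ex}
Taking for $Q$ the discrete Heisenberg group gives an exceptional pair with $A$ normal and $G$ finitely generated and solvable of derived length $3$. So Corollary \ref{metab} is sharp with respect to the derived length.
\end{Ex}

We do not know whether Theorem \ref{fg} holds for the remaining groups. These have infinite virtual first Betti number, while all their subgroups have finitely generated abelianization.

\section{Non-normal subgroups}

We use the following consequence of Martin's description \cite{Mar} of the reduced cohomology of connected locally compact groups. If $G$ is connected, and $\sigma$ is an infinite-dimensional irreducible unitary representation with $\Hr(G,\sigma)\ne0$, then $\sigma$ factors through a quotient of $G$ that is a connected simple Lie group with trivial centre.

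\begin{Thm}\label{connected}
Let $G$ be connected, and let $A$ be any closed subgroup. Then $(G,A)$ has relative $\FH$ if and only if it has weak relative $(H_T)$ and relative $F\E$.
\end{Thm}

\begin{proof}
Suppose that $(G,A)$ is exceptional. Lemma \ref{irred} gives an irreducible $\sigma$ and a cocycle $b\in Z^1(G,\sigma)$ for which $A$ does not almost fix a point. By relative $F\E$, the representation $\sigma$ is infinite-dimensional. So it factors through a simple Lie quotient $G/N$ as above. Since $G/N$ is connected, Lemma \ref{dense} shows that the equivariant homomorphism $b|_N$ is zero. Hence the affine action also factors through $G/N$.

By weak relative $(H_T)$, some non-zero vector is invariant under $A$. The matrix coefficients of $\sigma$ vanish at infinity on $G/N$, by the Howe--Moore theorem \cite{HM}. So the image of $A$ in $G/N$ is relatively compact. Then $A$ fixes a point, which is a contradiction.
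\end{proof}

\begin{Ex}
Two components are already too many. Let
$$G=(SL_2(\R)\times SL_2(\R))\rtimes\Z/2\Z,$$
where the factors are exchanged, and let $A$ be the first factor. Lemma \ref{commute} gives weak relative $(H_T)$. Relative $F\E$ holds because every Euclidean action of $SL_2(\R)$ is trivial. Since $SL_2(\R)$ does not have property (T), it acts on some Hilbert space $\HH$ without almost fixing a point. The resulting action of $G$ on $\HH\oplus\HH$ shows that $(G,A)$ is exceptional.
\end{Ex}

If $\Hr(A,\rho)=0$ for all unitary representations $\rho$, then every pair $(G,A)$ has relative $\FH$. For countable groups, this is the only property of $A$ that rules out exceptional pairs.

\begin{Thm}\label{nonnormal}
Let $A$ be a countable group with $\Hr(A,\rho)\ne0$ for some unitary representation $\rho$. Then $A$ embeds in a countable group $G$ such that $(G,A)$ is exceptional. If $A$ is finitely generated, then $G$ can be taken finitely generated.
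\end{Thm}

\begin{proof}
By a theorem of Hall \cite{Hall}, $A$ embeds in an infinite, finitely generated simple group $\Sigma$. We first find a group $L\supset A$ with torsion abelianization, and an affine isometric action of $L$ on a Hilbert space $\HH$ in which $A$ does not almost fix a point.

If $\mathrm{Hom}(A,\R)=0$, take $L=A$. Otherwise let $f:A\to\R$ be a non-zero homomorphism, and take
$$L=\Sigma\times\big(f(A)\rtimes\{\pm1\}\big).$$
Embed $A$ by $a\mapsto(a,f(a))$, and let $L$ act on the line through its second factor. In both cases $L$ is finitely generated if $A$ is.

Put $G=L\wr\Sigma$, with $A$ contained in one coordinate of the base group. Then $A$ commutes with a conjugate, so Lemma \ref{commute} gives weak relative $(H_T)$. The group $G$ acts on $\ell^2(\Sigma,\HH)$, with the base group acting coordinatewise. In this action $A$ does not almost fix a point.

It remains to check relative $F\E$. A Euclidean action of $G$ is trivial on the top group $\Sigma$, which is finitely generated, infinite and simple. So it factors through $L^{ab}$, which is an increasing union of finite groups. Their fixed sets form a decreasing sequence of non-empty affine subspaces of a finite-dimensional space. This sequence stabilizes, so $G$ fixes a point.
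\end{proof}

\begin{thebibliography}{CSW}

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[CFP]{CFP} J. Cannon, W. Floyd and W. Parry, Introductory notes on Richard Thompson's groups, \emph{Enseign. Math.} 42 (1996).

\bibitem[CSW]{CSW} L. O. Clark, B. Steinberg and D. W. van Wyk, GCR and CCR Steinberg algebras, arXiv:1901.06056.

\bibitem[Cor]{Cor} Y. de Cornulier, Finitely presented wreath products and double coset decompositions, \emph{Geom. Dedicata} 122 (2006).

\bibitem[DV]{DV} G. Dumas and I. Vergara, Relative property (T) for uniformly bounded representations, arXiv:2609.00417.

\bibitem[EO]{EO} A. Erschler and N. Ozawa, Finite-dimensional representations constructed from random walks, arXiv:1609.08585.

\bibitem[FV]{FV} T. Fern\'os and A. Valette, Reduced 1-cohomology and relative property (T), with an appendix by F. Martin and A. Valette, arXiv:0912.1093.

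\bibitem[FM]{FM} D. Fisher and G. Margulis, Almost isometric actions, property (T), and local rigidity, \emph{Invent. Math.} 162 (2005).

\bibitem[Gui]{Gui} A. Guichardet, Sur la cohomologie des groupes topologiques II, \emph{Bull. Sci. Math.} 96 (1972).

\bibitem[Hal]{Hall} P. Hall, On the embedding of a group in a join of given groups, \emph{J. Austral. Math. Soc.} 17 (1974).

\bibitem[HM]{HM} R. Howe and C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979).

\bibitem[LN]{LN} A. L\'opez Neumann and P. W. Nowak, Cocycles and positive functionals in higher cohomology, arXiv:2603.21431.

\bibitem[Mar]{Mar} F. Martin, Reduced 1-cohomology of connected locally compact groups and applications, \emph{J. Lie Theory} 16 (2006), 311--328.

\bibitem[Moo]{Moo} C. Moore, Groups with finite dimensional irreducible representations, \emph{Trans. Amer. Math. Soc.} 166 (1972).

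\bibitem[Oz1]{Oz1} N. Ozawa, Noncommutative real algebraic geometry of Kazhdan's property (T), \emph{J. Inst. Math. Jussieu} 15 (2016).

\bibitem[Oz2]{Oz2} N. Ozawa, A substitute for Kazhdan's property (T) for universal non-lattices, arXiv:2207.05272.

\bibitem[Sha]{Sha} Y. Shalom, Rigidity of commensurators and irreducible lattices, \emph{Invent. Math.} 141 (2000).

\bibitem[Tho]{Tho} E. Thoma, Eine Charakterisierung diskreter Gruppen vom Typ I, \emph{Invent. Math.} 6 (1968).

\bibitem[Tit]{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).

\bibitem[Zel]{Zel} E. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, \emph{Izv. Akad. Nauk SSSR} 54 (1990); Solution of the restricted Burnside problem for 2-groups, \emph{Mat. Sb.} 182 (1991).

\end{thebibliography}

\end{document}
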